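# Infinite-dimensional attractors for the 2D damped Euler equations with regular forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite $r$ we construct a time-periodic force of class $C^r$ for which the global attractor of the damped and driven Euler equations on the two-dimensional torus has infinite Hausdorff dimension. We do the same with a time-independent force of class $C^{1,\nu}$, for any $\nu<1/2$. For these fixed forces the dimension of the Euler–Bardina attractors tends to infinity as the regularization is removed. The instabilities come from echoes near a homoclinic orbit of the fluid particles.

## 1. Introduction

Finite dimension of the global attractor is the usual rigorous way of saying that a two-dimensional flow has finitely many degrees of freedom. It is known for the Navier–Stokes equations and for many regularized models [1, 3]. The proofs use a term that suppresses high frequencies. Ekman friction acts on all frequencies alike, and it has not been clear whether it is enough.

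On $\mathbb T^2=[-\pi,\pi]^2$ we consider
$$\partial_tu+(\bar u,\nabla)\bar u+\gamma u+\nabla p=g,\qquad \operatorname{div}u=0,\qquad u=(1-\alpha\Delta)\bar u,\tag{1.1}$$
with $\gamma>0$ and $\alpha\ge0$. This is the damped Euler system for $\alpha=0$ and its Bardina regularization for $\alpha>0$. Velocities and forces are divergence free and have zero mean. Put $\omega=\operatorname{curl}\bar u$, $f=\operatorname{curl}g$ and $\mathcal K=\nabla^\perp\Delta^{-1}$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\mathcal K$ vanishes on constants. Then
$$(1-\alpha\Delta)(\partial_t+\gamma)\omega+\mathcal K\omega\cdot\nabla\omega=f.\tag{1.2}$$
The function $f$ will be bounded, and constant or periodic in time. Let $\mathscr A_\alpha$ be the set of values $\bar u(0)$ of all solutions bounded in $H^1$ on the whole time axis. This is the global attractor of the semigroup, or of the period map; see [2, 3, 4]. For $\alpha=0$ these solutions have bounded vorticity. Dimensions are taken in the $L^2$ metric for the velocity, so lower bounds also hold in every stronger metric.

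For $\alpha>0$ and time-independent $g$, Ilyin and Zelik [12] and Ilyin, Kostianko and Zelik [9] proved
$$\dim_F\mathscr A_\alpha\le\frac1{8\pi}\frac{\|\operatorname{curl}g\|_{L^2}^2}{\alpha\gamma^4},\tag{1.3}$$
and the order in $\alpha$ is sharp. A similar result for vanishing viscosity is in [11]. The forces that show sharpness depend on $\alpha$, so they say nothing about $\mathscr A_0$. Whether $\mathscr A_0$ is finite dimensional is posed as an open problem in [9] and again in [10].

Every smooth periodic solution has only finitely many unstable Floquet multipliers. One might therefore expect a regular force to give a finite-dimensional attractor. Our main result shows that no finite amount of smoothness is enough.

**Theorem 1.1.** *Let $\gamma>0$ and $r\in\mathbb N$. There is a time-periodic force $g\in C^r(\mathbb R\times\mathbb T^2)$ such that*
$$\dim_H\mathscr A_0=\infty,\qquad\lim_{\alpha\to0}\dim_H\mathscr A_\alpha=\infty.\tag{1.4}$$
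*Moreover, $g$ is the $C^r$ limit of $C^\infty$ forces of the same period along which $\dim_H\mathscr A_0\to\infty$.*

Thus, even for infinitely smooth periodic forces, the dimension admits no bound in terms of $\gamma$, the period and a $C^r$ norm of the force. The second result answers the question of [9] in its autonomous form, with a Hölder continuous $\operatorname{curl}g$.

**Theorem 1.2.** *Let $\gamma>0$ and $0<\nu<1/2$. There is a time-independent force $g\in C^{1,\nu}(\mathbb T^2)$ for which (1.4) holds.*

We do not obtain infinite dimension for a single $C^\infty$ force, or for time-independent forces smoother than in Theorem 1.2. These cases remain open.

The known lower bounds count unstable modes of Kolmogorov flows, or of arrays of Vishik vortices as in the work of Kostianko, Ilyin, Stone and Zelik [14]. Such structures overcome the damping only if their vorticity oscillates by an amount comparable to $\gamma$. For continuous vorticity this cannot happen at arbitrarily small scales.

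We use structures of very small amplitude instead. A blob of amplitude $\delta$ is folded into about $K$ layers, slightly displaced, and unfolded. It returns with an imprint of the displacement magnified by $K$. The imprint then displaces a later blob. This feedback is unstable once $\delta K$ is large, however small $\delta$ is.

Several ideas are borrowed. The return of the imprint is an echo of the kind known in plasmas [8] and near shear flows [5]. The folding is done by small wiggles near a homoclinic tangency, a device from smooth dynamics [7, 18]. Its rate is proportional to $1/r$, which is why the method stops short of $C^\infty$. The passage from linear instability to the attractor is related to [15, 16].

In §2 both theorems are reduced to a perturbation property of smooth solutions. It is verified for periodic forces in §3 and for steady forces in §4. The appendix contains estimates of higher derivatives.

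## 2. Linearized equations and lower bounds for the dimension

A *background* is a smooth real function $\omega_0(t,x)$ with zero spatial mean and period $1$ in $t$. Let $\psi_0$ be its stream function and $u_0=\mathcal K\omega_0$. It solves (1.2) with $\alpha=0$ and right-hand side
$$F_\gamma(\omega_0):=\partial_t\omega_0+u_0\cdot\nabla\omega_0+\gamma\omega_0 .$$
The linearized equation is
$$(\partial_t+u_0\cdot\nabla+\gamma)w+\mathcal Kw\cdot\nabla\omega_0=0.\tag{2.1}$$
The last term is compact in $L^2$. Hence the period map of (2.1) is $e^{-\gamma}$ times a compact perturbation of a unitary operator, the latter factor being independent of $\gamma$. Outside the disc of radius $e^{-\gamma}$ its spectrum consists of isolated eigenvalues of finite multiplicity.

Let $E^u$ be the real spectral subspace of the eigenvalues outside the unit circle. We call $\dim E^u$ the *index*. The background is *hyperbolic* if no eigenvalue lies on the unit circle. This holds for all $\gamma>0$ outside a discrete set, and a small change of $\gamma$ does not decrease the index.

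Let $I$ be $\mathbb R$ or $(-\infty,0]$, and let $X=L^\infty(I;L^2)$. For divergence-free $u\in L^\infty(I;H^1)$, $\operatorname{Re}\sigma\ge\gamma/2$ and $G\in X$, the equation
$$(1-\alpha\Delta)(\partial_t+\sigma)w+u\cdot\nabla w=G$$
has a unique solution $w=\mathcal RG\in X$, and $\|\mathcal R\|\le2/\gamma$. This follows from the energy estimate, justified for $\alpha=0$ by [6]. Let $\mathcal R_0$ correspond to $(u,\sigma,\alpha)=(u_0,\gamma,0)$.

**Lemma 2.1.** *We have $\|\mathcal K(\mathcal R-\mathcal R_0)\|_{X\to X}\to0$ as $\mathfrak d:=\|u-u_0\|_X+|\sigma-\gamma|+\alpha\to0$.*

*Proof.* Fix a Fourier mode $\phi$ and $\tau>0$. Let $\zeta$ solve $(\partial_s+u_0\cdot\nabla-\gamma)\zeta=0$ on $[t-\tau,t]$ with $\zeta(t)=\phi$. Test the equations for $\mathcal RG$ and $\mathcal R_0G$ with $\zeta$ and subtract. This gives, uniformly in $t$,
$$|\langle(\mathcal RG-\mathcal R_0G)(t),\phi\rangle|\le(Ce^{-\gamma\tau}+C_{\tau,\phi}\,\mathfrak d)\|G\|_X .$$
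So any finite set of modes contributes $o(1)$. On the modes $|k|>n$ the norm of $\mathcal K$ is at most $1/n$. ∎

Put $\mathcal T_0v=-\mathcal K\mathcal R_0(v\cdot\nabla\omega_0)$. If $\omega_0$ is hyperbolic, (2.1) has an exponential dichotomy. Given $\eta\in X$, let $w$ be a bounded solution of (2.1) with right-hand side $-\eta\cdot\nabla\omega_0$. Then
$$v=\eta+\mathcal Kw\quad\text{solves}\quad v-\mathcal T_0v=\eta.\tag{2.2}$$
For $I=\mathbb R$ the solution is unique, so $1-\mathcal T_0$ is invertible. For $I=(-\infty,0]$ one may add to $w$ any homogeneous solution with value in $E^u$ at $t=0$.

**Lemma 2.2.** *Let $\omega_0$ be hyperbolic and $I=\mathbb R$. Let $u$ and $\omega'$ be smooth, with $\operatorname{div}u=0$ and $\|u-u_0\|_X+\|\nabla(\omega'-\omega_0)\|_{L^\infty}+|\mu|$ small. Then*
$$(\partial_t+u\cdot\nabla+\gamma+\mu)z+\mathcal Kz\cdot\nabla\omega'=G$$
*has a unique solution in $X$. It is analytic in $\mu$, and*
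$$\|z\|_X\le C\|G\|_X,\qquad\|\mathcal Kz\|_{L^\infty}\le C\|G\|_{L^\infty_tL^4_x},$$
*where $C$ depends only on $\omega_0$ and $\gamma$.*

*Proof.* The equation for $v=\mathcal Kz$ is $v+\mathcal K\mathcal R(v\cdot\nabla\omega')=\mathcal K\mathcal RG$. By Lemma 2.1 its operator is close to $1-\mathcal T_0$, which gives the first estimate. Consequently $v$ is bounded in $L^4$. The transport equation then bounds $z$ in $L^4$, and $\mathcal K$ maps $L^4$ to $L^\infty$. ∎

**Proposition 2.3.** *Let $\omega_0$ be hyperbolic for $\gamma$, with index $n$. There is $\varepsilon>0$ such that, if*
$$|\gamma'-\gamma|+\alpha+\|f-F_\gamma(\omega_0)\|_{L^\infty}\le\varepsilon,$$
*then the attractor of (1.2) with damping $\gamma'$ satisfies $\dim_H\mathscr A_\alpha\ge n$.*

*Proof.* Take $I=(-\infty,0]$ and look for $\bar u=u_0+v$. Equation (1.2) becomes
$$v-\mathcal T_0v=\mathcal N(v):=\mathcal K\mathcal R(\tilde f-v\cdot\nabla\omega_0)-\mathcal T_0v .$$
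Here $\mathcal R$ corresponds to $(u_0+v,\gamma',\alpha)$, and
$$\tilde f=f-(1-\alpha\Delta)(\partial_t+\gamma')\omega_0-u_0\cdot\nabla\omega_0=O(\varepsilon).$$
Let $P$ be the $L^2$ projector onto $\mathcal KE^u$. For $\eta$ continuous in time and $\xi\in\mathcal KE^u$, let $\mathcal S(\eta,\xi)$ be the solution (2.2) with $Pv(0)=\xi$. The map $\mathcal S$ is linear and bounded.

Consider the convex set $\mathcal C$ of divergence-free, zero-mean fields with
$$\|v\|_X\le\rho,\qquad\|\nabla v\|_X\le1,\qquad\|\partial_tv\|_{L^\infty(I;H^{-1})}\le1 .$$
It is compact in $C_{\rm loc}(I;L^2)$. On $\mathcal C$, Lemma 2.1 gives $\|\mathcal N(v)\|_X\le o(1)\rho+C\varepsilon$ as $\rho,\varepsilon\to0$. The transport equations bound the other two norms of $\mathcal S(\mathcal N(v),\xi)$ by $C(\rho+\varepsilon+|\xi|)$.

Choose $\rho$ small, and then $\varepsilon$ and $|\xi|$ much smaller. Then $v\mapsto\mathcal S(\mathcal N(v),\xi)$ maps $\mathcal C$ to itself. It is continuous, by weak compactness and uniqueness for the linear problems. The Schauder–Tychonoff theorem gives a fixed point.

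This solution extends to $t>0$; for $\alpha=0$ note that $|\omega|\le\|f\|_{L^\infty}/\gamma'$ by the transport equation. Thus $P\mathscr A_\alpha$ contains an $n$-dimensional ball. ∎

Let $\mathcal F$ be $C^r(\mathbb R\times\mathbb T^2)$ or $C^\nu(\mathbb T^2)$. We say that a nonempty class of backgrounds has *property (P)* on an open interval of values of $\gamma$ if the following holds.

> **(P)** For each $\gamma$ in the interval, each hyperbolic $\omega_0$ in the class, and all $n,\epsilon>0$, the class contains $\omega_1$ of index at least $n$ with $\|F_\gamma(\omega_1)-F_\gamma(\omega_0)\|_{\mathcal F}\le\epsilon$.

**Corollary 2.4.** *Property (P) with $\mathcal F=C^r$ implies Theorem 1.1. For steady backgrounds and $\mathcal F=C^\nu$ it implies Theorem 1.2.*

*Proof.* Apply (P) repeatedly, each time changing $\gamma$ slightly to restore hyperbolicity. We obtain hyperbolic pairs $(\omega_n,\gamma_n)$ of index at least $n$, with forces $f_n=F_{\gamma_n}(\omega_n)$. Let $\varepsilon_n$ be given by Proposition 2.3.

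Choose the steps so small that $(\gamma_n,f_n)$ converges in $\mathbb R\times\mathcal F$ to some $(\gamma_\infty,f)$, with $\gamma_\infty>0$, lying within $\varepsilon_n/2$ of every $(\gamma_n,f_n)$. For the damping $\gamma_\infty$, Proposition 2.3 gives $\dim_H\mathscr A_\alpha\ge n$ whenever $\alpha\le\varepsilon_n/2$. This holds for both forces $f$ and $f_n$.

Put $g=\mathcal Kf$. The scaling $\omega\mapsto c\,\omega(ct,x)$ turns $\gamma_\infty$ into any prescribed $\gamma$. ∎

## 3. Time-periodic forces

We verify (P) for $\mathcal F=C^r$ and $1/40<\gamma<1/20$. The following parameters are fixed in this order:

- $\kappa=1/(100(r+4))$;
- a large integer $j\equiv2\pmod4$, depending on $r$;
- $\Lambda\ge10$ with $\kappa\log\Lambda\ge2j+3$;
- a large integer $M$, depending on $r$, $j$ and $\Lambda$.

### 3.1. The driving flow

Let $\eta_1,\eta_2,\eta_3\ge0$ be smooth $1$-periodic functions with integral $1$ over a period. They are supported inside the first, second and last third of the period. Put
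$$\psi^0=\tfrac\pi4\eta_1(t)\rho_1(|x|)-\eta_2(t)\log\Lambda\cdot x_1x_2\,\rho_2(|x|).$$
Here $\rho_1(\varrho)=\varrho^2$ on $[\frac34,\frac52]$, $\rho_1=0$ on $[0,\frac12]$, $\rho_2=1$ on $[0,\frac52]$, and both functions vanish for $\varrho\ge3$.

In each period this flow first rotates an annulus by a right angle, leaving the disc $|x|\le\frac12$ fixed. It then applies the strain $\operatorname{diag}(\Lambda,\Lambda^{-1})$, and then rests. The trajectory starting at $(a,0)$, $1<a<2$, is homoclinic to the origin.

For a closed interval $\Sigma\subset(1,2)$ of positive length, let $\mathcal O_\Sigma\subset(\mathbb R/\mathbb Z)\times\mathbb T^2$ be the closure of the union of these trajectories with $a\in\Sigma$. Our class consists of the backgrounds for which $\psi_0=\psi^0$ near some $\mathcal O_\Sigma$. Near this set $u_0$ is linear in $x$, and $\nabla\omega_0=0$.

Fix a hyperbolic $\omega_0$ in the class. For a large integer $N$ put
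$$h=\Lambda^{-N},\quad m=h^{-\kappa},\quad L=m^{-2},\quad\ell^2=L^2h,\quad K=m^j,\quad T=MN .$$
Constants $C,c$ may depend on everything except $N$. Note that $T=O(\log m)$. We take $j$ so large that $K\ge h^{-12}$.

### 3.2. Cells and kicks

Choose disjoint closed intervals $\Sigma',\Sigma''\subset\Sigma$. Fix distinct interior points $a_k\in\Sigma'$ for $0\le k\le M+1$, $k\ne2j+3$, and put
$$a_{2j+3}=a_{j+1}+1/m .$$

Let $Q=[-5j,5j]^2$. At every integer time we launch a *cell*. At age $s\in[0,T]$ it is the rectangle $x=c(s)+A(s)y$, $y\in3Q$, where
$$c(0)=(a_0,-ha_1),\qquad A(0)=L\operatorname{diag}(1,h).$$
At time $t$ the cells of all ages $s\equiv t\pmod1$ are present.

The cell follows the driving flow, except during the *$k$-th kick* $kN-\frac13<s<kN$, $1\le k\le M$. During this kick its centre moves with velocity $(0,-\eta_3h(a_{k-1}+a_{k+1}))$.

Call $[(k-1)N,kN]$ the $k$-th pass. It starts with $c=(a_{k-1},-ha_k)$. After the rotation and $i$ strains,
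$$c=(\Lambda^iha_k,\ \Lambda^{-i}a_{k-1}),\qquad0\le i\le N.\tag{3.1}$$
The intermediate rotations do not affect the cell, and the kick takes its centre to $(a_k,-ha_{k+1})$. Also $A(kN)=A(0)\mathsf R^k$, where $\mathsf R$ is the rotation by a right angle. The columns of $A$ are orthogonal, and
$$\det A=\ell^2,\qquad|A|\le L,\qquad|A|\le CL|c|,\qquad|A||A^{-1}|\le1/h .$$
For large $N$ the cells lie in any prescribed neighbourhood of $\mathcal O_{\Sigma'}$.

Read the indices of $y_k$ and of the unit vectors $e_k$ modulo $2$. At the $k$-th kick the long side of the cell is along $e_{k+1}$. Define
$$H_k=\begin{cases}m^{-1}\sin(my_{k+1})\cosh(mhy_k),&1\le k\le j,\\-d\,y_2,&k=j+1,\\-H_{2j+2-k},&j+2\le k\le2j+1,\\ \sin y_1\cosh(hy_2),&k=2j+2,\\0,&k>2j+2,\end{cases}$$
where $|d|\le1/K$ is chosen below. Each $H_k$ is harmonic in $x$. The $k$-th kick is produced by the stream function
$$\phi_k=\eta_3(t)\,\chi_0\Big(\frac{x_1-a_k}L\Big)\chi_0(m^3x_2)\big[-h(a_{k-1}+a_{k+1})(x_1-a_k)+\ell^2H_k(y)\big],$$
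where $\chi_0\in C_0^\infty(\mathbb R)$ equals $1$ on $[-15j,15j]$. These functions have disjoint supports, each meets only the intended cell, and
$$\|\phi_k\|_{C^n}\le C_nhm^{3n}.\tag{3.2}$$
Their vorticity vanishes on the cells.

In the coordinates $y$, the velocity of $\psi_0+\sum\phi_k$ is $U^0=\eta_3\nabla^\perp H_k$ during the $k$-th kick, and zero otherwise. We cut off its stream function outside $3Q$ and denote its flow by $Y_{s,t}$.

Call the kicks $1,\dots,j$ and $j+2,\dots,2j+1$ *fast*. In the variables $(my_{k+1},y_k)$, a fast kick differs from a fixed shear by $O(m^2h^2)$ in every $C^n$ norm. Thus it is close to $y\mapsto y\pm e_k\cos(my_{k+1})$. It moves points by at most $1+o(1)$, and the $n$-th derivatives of its flow and inverse flow are $O(m^n)$.

The first $j$ kicks fold the cell by $Y_*=Y_{0,jN}$. The next one translates it by $de_1$. The following $j$ kicks apply exactly $Y_*^{-1}$. After kick $2j+2$, the coordinate $y_2$ equals a function $Z=y_2+\cos y_1+O_{C^2}(h^2)$ of the position before that kick.

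Let $\Theta\not\equiv0$ be a smooth, radial, nonincreasing function supported in the unit disc. Put $\Theta_*=\Theta\circ Y_*^{-1}$ and $Z_*=Z\circ Y_*^{-1}$.

**Lemma 3.1.** *There is $d$ with $|d|\le1/K$ such that*
$$E:=-\int\partial_1\Theta_*(y)\,Z_*(y+de_1)\,dy\quad\text{satisfies}\quad|E|\ge cK .$$

*Proof.* By the chain rule,
$$DY_*^{-1}e_1=\pm K\Big(\prod_{k=1}^j\sin\varphi_k\Big)e_1+O(K/m),$$
where $\varphi_k$ is the value of $my_{k+1}$ at the $k$-th kick. Hence
$$\int\partial_1\Theta_*\,\partial_1Z_*=K^2\int\Big(\prod\sin^2\varphi_k\Big)(-\sin y_1)\,\partial_1\Theta\,dy+O(K^2/m).$$
Here $-\sin y_1\,\partial_1\Theta\ge0$. The kicks preserve area, so the set where some $|\sin\varphi_k|<\epsilon$ has measure $O(\epsilon)$. The right-hand side is therefore at least $cK^2$.

Since $|D^2Z_*|\le CK^2$, we get $|E(d)-E(-d)|\ge cK^2|d|-CK^3d^2$. Take $d=\pm c'/K$ with $c'$ small. ∎

We next describe how the cells interact. For $w$ supported in $Q$, with zero mean, put
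$$\|w\|_*=\sup\{|\langle w,\phi\rangle|:\|\nabla\phi\|_{L^2(Q)}\le1\},\qquad\mathcal B_sw=\nabla^\perp(\mathsf k_s*w),$$
where $\mathsf k_s(y)=\frac1{2\pi}\log|A(s)y|$. The Fourier transform gives
$$\|\mathcal B_sw\|_{L^2}\le h^{-1}\|w\|_* .\tag{3.3}$$
Set
$$\tau=(j+2)N,\qquad s_+=\tau-1,\qquad S=[jN,s_+],\qquad t_0=(2j+2)N .$$
At ages in $S$ a cell is fully folded. Its neighbour, older by $\tau$, has passed $t_0$ and is unfolded.

**Lemma 3.2.** *Place the vorticity $w$ in the cell of age $s'$. In the coordinates of the cell of age $s\equiv s'$, the induced velocity on $Q$ is $O(m^{-4}\|w\|_*)$, with three exceptions:*

1. *If $s=s'$, it is $\mathcal B_sw+O(m^{-4}\|w\|_*)$.*
2. *If $s'\in S$ and $s=s'+\tau$, it is $O(m^{-2}\|w\|_*)$.*
3. *If $s\in S$ and $s'=s+\tau$, it is $b(s)\langle w,y_2\rangle e_1+O(m^{-3}\|w\|_*)$, where $b$ is real and*
$$|b|\le Cm^{-2},\qquad\Big|\int_Se^{-\gamma s}b(s)\,ds\Big|\ge cm^{-2}e^{-\gamma(j+1)N}.$$

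*Proof.* The velocity is $\nabla_y^\perp\int\mathsf G(x-x')w(y')\,dy'$, where $\mathsf G$ is the Green function of the torus. Its smooth part contributes $O(L^2\|w\|_*)$. For different cells its logarithmic part contributes at most $C|A(s)||A(s')|\operatorname{dist}^{-2}\|w\|_*$.

Use (3.1) for two simultaneous cells. If their values of $i$ differ, both coordinates differ by a factor at least $\Lambda/2$. If the values agree, the coordinates differ by a fixed relative amount, unless they involve the pair $a_{j+1},a_{2j+3}$. Hence $\operatorname{dist}\ge c\max(|c(s)|,|c(s')|)$, except in cases 2 and 3. In those cases $\operatorname{dist}\ge c|c(s)|/m$. This proves everything but 3.

In case 3 we have $A(s+\tau)=A(s)$, because $4$ divides $j+2$. The kernel is $\mathsf k_s(D+y-y')$, with $D=A^{-1}(c(s)-c(s+\tau))$. Let $\varrho_i=|Ae_i|$. Always $|D_2|=m$. Also $|D_1|\asymp m^2$, except during kick $j+1$, when $|D_1|\le Cm^2$ and $\varrho_1=h\varrho_2$. Therefore
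$$|A(D+y-y')|\ge c(m^2\varrho_1+m\varrho_2).$$
Each derivative $\partial_1$ of the kernel thus gains $m^{-2}$, and each $\partial_2$ gains $m^{-1}$. Taylor expansion gives the stated formula with
$$b=\partial_2^2\mathsf k_s(D)=-\frac1{2\pi m^2}\,\frac{1-p^2}{(1+p^2)^2},\qquad p=\frac{\varrho_1|D_1|}{\varrho_2m}.$$

During pass $j+1$, the ratio $p$ falls from order $m/h$ to order $mh$, by a factor $\Lambda^2$ per unit time. During pass $j+2$ it rises at the same rate. Let $s_*<(j+1)N$ be the first time at which $p=1$, and integrate $(1-p^2)/(1+p^2)^2$ against $e^{-\gamma(s-s_*)}$.

The fraction is negative only for $p>1$, and there it is at least $-p^{-2}$. Each of the two such intervals contributes at least $-2$. On $[s_*+1,s_*+N/4]$ the fraction exceeds $\frac12$, which contributes at least $9$ since $\gamma<1/20$. The integral is therefore at least $5$. ∎

We now fix the real amplitude $\delta$ by
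$$\delta\,E\,e^{-\gamma\tau}\int_Se^{-\gamma s}b(s)\,ds=2.\tag{3.4}$$
Lemmas 3.1 and 3.2 and the choice of $\Lambda$ give
$$|\delta|K\le Cm^2e^{\gamma(2j+3)N}\le Cm^{2+1/20}.\tag{3.5}$$

### 3.3. The vorticity in a cell

Let $\Theta_s=\Theta\circ Y_{0,s}^{-1}$, and let $\varphi$ be a standard mollifier of radius $h^2$. Let $\beta_0(s)$ vanish near $0$ and equal $1$ for $s\ge\frac12$. Put
$$\varkappa=\delta\beta_0e^{-\gamma s}\varphi*\Theta_s,\qquad\bar\theta=\delta\beta_0e^{-\gamma s}\Theta_s-\varkappa,\qquad\bar f=(\partial_s+U^0\cdot\nabla+\gamma)\bar\theta .$$
The subtraction of $\varkappa$ removes the low frequencies:
$$\|\bar\theta\|_*\le C|\delta|h^2.\tag{3.6}$$
Let $\theta$ be the smooth solution in the plane of the Euler-type equation
$$(\partial_s+U\cdot\nabla+\gamma)\theta=\bar f,\qquad U=U^0+V_\theta,\qquad V_\theta=\mathcal B_s\theta,\qquad\theta(0)=0.\tag{3.7}$$
Denote the flow of $U$ by $X_{s,t}$. Let $\#(s,t)$ be the number of fast kicks that meet $(s,t)$.

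**Lemma 3.3.** *The solution exists on $[0,T]$. Its support and the forward images of its support lie in $|y|\le3j$. On these sets $|DX_{s,t}^{\pm1}|\le Cm^{\#(s,t)}$. Moreover,*
$$\|V_\theta\|_{C^1}\le|\delta|h^{-2},\qquad|\theta|\le C|\delta|e^{-\gamma s},\qquad|\nabla\theta|\le C|\delta|e^{-\gamma s}m^{\#(0,s)}.$$

*Proof.* Assume the bound on $V_\theta$ up to some time. The support statement follows by adding the displacements. During one kick, the pull-back of $V_\theta$ by $Y$ has $C^1$ norm at most $Cm^3|\delta|h^{-2}\ll1/T$. This gives the bound on $DX$. Next,
$$(\partial_s+U\cdot\nabla+\gamma)(\theta+\varkappa)=\delta\beta_0'e^{-\gamma s}\Theta+V_\theta\cdot\nabla\varkappa ,$$
and the last term has $C^1$ norm at most $C\delta^2h^{-6}e^{-\gamma s}$. Integration along the flow gives the bounds on $\theta$.

The logarithmic estimate for the Biot–Savart law [17], applied in the variables $x$, now gives $\|V_\theta\|_{C^1}\le C|\delta|h^{-1}\log(1/h)$. This improves the assumption, and the continuation criterion finishes the proof. ∎

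Define $K_s=m^{l(s)}$, where $l(s)=\#(0,s)$ for $s\le s_+$ and $l(s)=\#(s,T)$ for $s>s_+$. Then $1\le K_s\le K$, and $K_s=K$ on $S$. For divergence-free fields $V(s)$ on $Q$ put
$$\|V\|=\sup_s\|V(s)\|_{L^2(Q)},\qquad[V]=\sup_sK_s^{1/2}\|V(s)\|_{L^2(Q)} .$$
For $\Xi=\theta$ or $\Xi=\bar\theta$, and $|\mu|\le\gamma/2$, let $w=\mathcal W_\Xi V$ solve
$$(\partial_s+U\cdot\nabla+\gamma+\mu)w=-V\cdot\nabla\Xi,\qquad w(0)=0 .$$

The next lemma shows that a cell amplifies an external velocity by at most about $\delta K$, and hardly feeds back on itself.

**Lemma 3.4.** *We have*
$$\|w(t)\|_*\le C|\delta|\int_0^tK_s\|V(s)\|_{L^2(Q)}\,ds,\qquad K_t^{1/2}\|w(t)\|_*\le C|\delta|TmK^{3/4}[V].\tag{3.8}$$
*In particular, $[\mathcal B\mathcal W_\Xi V]\le h[V]$.*

*Proof.* By duality,
$$\langle w(t),\phi\rangle=\int_0^te^{-(\gamma+\mu)(t-s)}\int\Xi\,V\cdot\nabla(\phi\circ X_{s,t})\,dy\,ds.\tag{3.9}$$
Let $\|\nabla\phi\|_{L^2(Q)}\le1$. The inner integral is at most $C|\delta|m^{\#(s,t)}\|V(s)\|_{L^2(Q)}$. For $s\le s_+$ we may instead move the derivative to $\Xi$ and use the Poincaré inequality. This replaces $m^{\#(s,t)}$ by $K_s$. For $s>s_+$ we already have $m^{\#(s,t)}\le K_s$. The kernel is thus bounded by $\min(K_s,m^{\#(s,t)})$, which gives the first estimate.

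For the second, write $l=l(s)$ and $l'=l(t)$. If $s>s_+$, then $\#(s,t)\le l-l'+1$. If $s\le s_+$, then $\#(s,t)\le2j-l-l'+2$, and
$$\frac{l'-l}2+\min(l,\,2j-l-l'+2)\le\frac{l'-l}2+\frac{3l}4+\frac{2j-l-l'+2}4\le\frac{3j}4+\frac12 .$$
In both cases $K_t^{1/2}K_s^{-1/2}\min(K_s,m^{\#(s,t)})\le mK^{3/4}$. The last claim follows from (3.3), (3.5) and $K\ge h^{-12}$. ∎

**Lemma 3.5.** *For $s\in S$,*
$$\int\theta(s)\,\partial_1(y_2\circ X_{s,t_0})\,dy=\delta e^{-\gamma s}E+O(h^{1/2}|\delta|K).$$

*Proof.* We have $\theta-\bar\theta=\mathcal W_{\bar\theta}V_\theta$ with $\mu=0$. Hence $V_\theta=\mathcal B\bar\theta+\mathcal B\mathcal W_{\bar\theta}V_\theta$. By (3.3), (3.6) and Lemma 3.4, $[V_\theta]\le C|\delta|hK^{1/2}$. Therefore
$$\int_0^TK_s\|V_\theta(s)\|_{L^2(Q)}\,ds\le CT|\delta|Kh\le h^{1/2}.$$

Put $\zeta=y_2\circ X_{s,t_0}$ and $\bar\zeta=y_2\circ Y_{s,t_0}$. We know that $|\nabla\bar\theta|\le C|\delta|K_s$ for $s\le s_+$, and $|\nabla\bar\zeta|\le CK_s$ for $s\ge jN$. Integrate the transport equation for $\theta-\bar\theta$ forward and that for $\zeta-\bar\zeta$ backward. For $s\in S$ this gives
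$$\|\theta-\bar\theta\|_{L^2}\le C|\delta|h^{1/2},\qquad\|\zeta-\bar\zeta\|_{L^2(\operatorname{supp}\bar\theta)}\le Ch^{1/2}.$$

Since $|\nabla\zeta|\le CK$, we may replace $\theta$ by $\bar\theta$, integrate by parts, and replace $\zeta$ by $\bar\zeta$. We may also drop $\varkappa$, because $|\nabla\varkappa|\le C|\delta|h^{-2}$. What remains is $-\delta e^{-\gamma s}\int\partial_1\Theta_s\,\bar\zeta$. Only a translation acts during $S$, so this equals $\delta e^{-\gamma s}E$. ∎

### 3.4. The new background

Let $\beta(s)$ equal $1$ for $s\le T-3$ and $0$ for $s\ge T-2$. Let $\chi\in C_0^\infty(2Q)$ equal $1$ on $Q$. Define
$$\psi_1=\psi_0+\sum_k\phi_k+\sum_{s\equiv t}\ell^2\beta(s)\chi(y)\,(\mathsf k_s*\theta)(s,y),\qquad\omega_1=\Delta\psi_1 .$$
This background is smooth and $1$-periodic. The added terms have compact support disjoint from $\mathcal O_{\Sigma''}$. Indeed, the cells avoid the coordinate axes except near the radii $|x|\in\Sigma'$. So $\omega_1$ belongs to our class.

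Write $\omega_1=\omega'+\sum\beta\theta$. On the part $y\in Q$ of each cell, $\nabla\omega'=0$, and (3.7) gives
$$F_\gamma(\omega_1)-F_\gamma(\omega_0)=\beta\bar f+\beta'\theta+\beta(\beta-1)V_\theta\cdot\nabla\theta .$$
Elsewhere $\psi_1-\psi_0$ consists of the kicks and of $\mathsf k_s*\theta$ evaluated away from the support of $\theta$.

Passing from $(s,y)$ to $(t,x)$ costs at most $Ch^{-2}$ per derivative. By (3.2) and Lemma A.1,
$$\|F_\gamma(\omega_1)-F_\gamma(\omega_0)\|_{C^r}\le C\big(hm^{3(r+4)}+|\delta|h^{-p_1}+h^{-p_2}e^{-\gamma T}\big),\tag{3.10}$$
where $p_1$ depends only on $r$, and $p_2$ only on $r$ and $j$. The first term tends to zero. So does the second if $j$ is large, by (3.5). So does the third if $M$ is large, since $e^{-\gamma T}=h^{\gamma M/\log\Lambda}$.

In the same way, $u_1\to u_0$ uniformly, and
$$\|\nabla(\omega'-\omega_0)\|_{L^\infty}\le Chm^9.\tag{3.11}$$
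We also take $M$ so large that $K^2e^{-\gamma T/2}\le h^{10}$.

From now on $\theta$ and $V_\theta$ denote $\beta\theta$ and $\beta V_\theta$. The estimates of Lemmas 3.3–3.5 are unaffected.

### 3.5. Instability analysis

We look for solutions $e^{\mu t}W$ of the equation linearized at $\omega_1$, with $W$ periodic and $|\mu\tau|\le2\pi n+10$. Write
$$W=z+\sum_{s\equiv t}\beta(s-1)\,w(s,y).$$
Let $V=A^{-1}\mathcal KW$ on $Q$ for $s\le T-2$. It suffices that $w=\mathcal W_\theta V$ and
$$(\partial_t+u_1\cdot\nabla+\gamma+\mu)z+\mathcal Kz\cdot\nabla\omega'=-\sum_{s\equiv t}\big[\beta(s-1)\,\mathcal Kw\cdot\nabla\omega'+\beta'(s-1)\,w\big].\tag{3.12}$$
In the last formula $w$ is regarded as a function of $x$.

Split $V=\mathcal Bw+V^e$, and take the external velocity $V^e$ as the unknown. By Lemma 3.4 it determines $V$ and $w$, with $[V-V^e]\le2hK^{1/2}\|V^e\|$. Lemma 2.2 then determines a periodic $z$. From $W$ we recompute the external velocity and call it $\mathcal TV^e$. The operator $\mathcal T$ is linear and analytic in $\mu$. Any nonzero fixed point gives a Floquet multiplier $e^\mu$.

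Normalize $\|V^e\|=1$ and put $\mathfrak a=|\delta|K$. From (3.8),
$$\|w\|_*\le CT\mathfrak a,\qquad\|w-\mathcal W_\theta V^e\|_*\le CTh\,\mathfrak a,\qquad\|w(s)\|_*\le h\,\mathfrak a\quad(s\in S).\tag{3.13}$$

*The contribution of $z$.* We estimate the right-hand side of (3.12) in three parts.

The support of $\nabla\omega_0$ is at a fixed distance from the cells, and there $|\mathcal Kw|\le C\ell^2L\|w\|_*$. Since $|A^{-1}|\le L/\ell^2$, the $L^\infty$ estimate of Lemma 2.2 gives a contribution $O(T^2L^2\mathfrak a)$ to $\mathcal TV^e$.

For $\nabla(\omega'-\omega_0)$ use (3.11) and $\|\mathcal Kw\|_{L^2}\le C\ell L\|w\|_*$. For any field $v$,
$$\|A^{-1}v\|_{L^2(Q)}\le CL\ell^{-5/2}\|v\|_{L^4(\mathbb T^2)}.$$
With the first estimate of Lemma 2.2, this part contributes $O(T^2h^{1/4}m^9\mathfrak a)$.

Finally, for $s\ge T-2$, Lemma 3.3 and $\|V\|\le2K^{1/2}$ give
$$\|w(s)\|_{L^2(Q)}\le CT|\delta|K^{5/2}e^{-\gamma T/2}\le CTh^{10}\mathfrak a .$$
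Altogether $z$ contributes $O(T^2m^{-4}\mathfrak a)$.

*The contribution of the cells.* By Lemma 3.2 and (3.13), it equals
$$1_S(s)\,b(s)\,\langle w(s+\tau),y_2\rangle\,e_1+O(T^2m^{-3}\mathfrak a).$$
For $s\ge t_0$ we have $U^0=0$, so
$$(\partial_s+\gamma+\mu)\langle w,y_2\rangle=\langle w,(V_\theta)_2\rangle+\langle\theta,V_2\rangle=O(h\,\mathfrak a).$$

We have proved that $\mathcal TV^e=\mathfrak l(V^e)\,\mathfrak e+\mathcal EV^e$, where
$$\mathfrak l(V^e)=\langle(\mathcal W_\theta V^e)(t_0),y_2\rangle,\qquad\mathfrak e(s)=1_S(s)\,b(s)\,e^{-(\gamma+\mu)(s-jN)}e_1,$$
and
$$\|\mathfrak l\|\le CT\mathfrak a,\qquad\|\mathfrak e\|\le Cm^{-2},\qquad\|\mathcal E\|\le CT^2m^{-3}\mathfrak a .$$
By (3.5), both $\|\mathcal E\|$ and $\|\mathfrak l\|\|\mathcal E\|\|\mathfrak e\|$ tend to zero.

The field $(1-\mathcal E)^{-1}\mathfrak e$ is a fixed point of $\mathcal T$ whenever $\mathfrak l((1-\mathcal E)^{-1}\mathfrak e)=1$. By (3.9), Lemma 3.5 and (3.4),
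$$\mathfrak l\big((1-\mathcal E)^{-1}\mathfrak e\big)=e^{-(\gamma+\mu)\tau}\delta E\int_Se^{-\gamma s}b\,ds+o(1)=2e^{-\mu\tau}+o(1),$$
uniformly in $\mu$. Rouché's theorem gives a solution near each point
$$\mu\tau=\log2+2\pi ik,\qquad|k|\le n .$$
For large $N$ the corresponding multipliers $e^\mu$ are distinct and lie outside the unit circle. Together with (3.10), this proves (P) and hence Theorem 1.1. ∎

## 4. Time-independent forces

Here the layers are inserted directly, and the unfolding is done by the shear near a separatrix.

Choose a smooth $\psi^0$ with a saddle of exponents $\pm\lambda$, near which $\psi^0$ is quadratic, and with a homoclinic loop. We arrange that the loop crosses $\Pi=(-1,1)\times(-y_0,y_0)$ along $x_2=0$, and that $\psi^0=-x_2$ in $\Pi$. We also arrange that the streamlines through $(0,y)$, $0<y<y_0$, are closed, follow the loop, and cross $\Pi$ once. Their period is
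$$T(y)=\lambda^{-1}\log(1/y)+T_1(y),$$
with $T_1$ smooth up to $y=0$.

Our class consists of the steady backgrounds with $\psi_0=\psi^0$ near the loop. We verify (P) for $\mathcal F=C^\nu$ and
$$0<\gamma/\lambda<\min(1/8,\,1-2\nu).$$
Fix a hyperbolic $\omega_0$, and shrink $y_0$ so that $\psi_0=\psi^0$ on $\Pi$ and on these streamlines.

### 4.1. The perturbation

Let $a\in C_0^\infty(-\frac14,\frac14)$ have integral $1$. Let $\chi$ be smooth, positive on $(1,2)$ and zero elsewhere. The operator
$$\mathcal Lq(Y)=\chi(Y)\int_1^2e^{-|Y-Y'|}\,Y'^{\,\gamma/\lambda}\,q(Y')\,dY'$$
on $L^2(1,2)$ has a positive kernel. By Jentzsch's theorem it has a simple eigenvalue $\lambda_0>0$.

For small $h$ put $\Phi(x_2)=T(x_2)/h$ and
$$\psi_1=\psi_0+\delta h^{-2}a(x_1)\chi(x_2/h)\,(\Phi')^{-3}\cos\Phi,\qquad\delta=-\frac{8h}{\lambda_0}e^{\gamma T(h)}.$$
Then $\varsigma:=|\delta|/h\asymp h^{-\gamma/\lambda}$. The perturbation is supported in $B=[-\frac14,\frac14]\times[h,2h]$, so $\omega_1$ stays in the class.

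On $B$ we have $|\Phi'|\asymp h^{-2}$. Hence $\theta=\omega_1-\omega_0$ and $u_\theta=\mathcal K\theta$ satisfy
$$u_\theta=\big(O(\delta h^2),\,O(\delta h^4)\big),\qquad\nabla\theta=\delta h^{-2}\big[a\chi\sin\Phi\;e_2+O(h)\big].\tag{4.1}$$
The change of the force is $\partial_1\theta+\gamma\theta+u_\theta\cdot\nabla\theta$. It is $O(\delta)$, with gradient $O(\delta h^{-2})$. Its $C^\nu$ norm is therefore $O(h^{1-\gamma/\lambda-2\nu})$, which tends to zero.

### 4.2. Instability analysis

Let $\sigma=\gamma+\mu+i/h$ with $|\mu T(h)|\le2\pi n+10$. Given a vector field $v$, put $G=-v\cdot\nabla\theta$ and solve
$$(\sigma+u_1\cdot\nabla)W+\mathcal KW\cdot\nabla\omega_0=G.\tag{4.2}$$
Lemma 2.2, applied to $e^{it/h}G$, gives $\|W\|_{L^2}\le C\|G\|_{L^2}$. Writing (4.2) as
$$\sigma W=G-\operatorname{div}(u_1W+\omega_0\mathcal KW),$$
we also get $\|\mathcal KW\|_{L^2}\le Ch\|G\|_{L^2}$.

Let $\xi$ be a cut-off equal to $1$ on $B$, supported in $\{|x_1|\le\frac12,\ 0<x_2<3h\}$, with $|\nabla\xi|\le C/h$. Put $\mathcal Tv=\xi\,\mathcal KW$. A nonzero fixed point of $\mathcal T$ gives the multiplier $e^{\mu+i/h}$. In the norms $\|v\|_{(s)}=\|(1-h^2\Delta)^{s/2}v\|_{L^2}$,
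$$\|\mathcal Tv\|_{(1)}\le C\varsigma\|v\|_{(0)}.\tag{4.3}$$

The main part of $\mathcal T$ is $\mathcal J\mathcal I$, where
$$\mathcal Iv=\chi(x_2/h)\int e^{\sigma x_1}a\,v_2\,dx_1\in L^2(h,2h),\qquad\mathcal Jq=\xi\,\nabla^\perp(e^{-\sigma x_1}\Psi),$$
and
$$\Psi=-\frac h2\,e^{-|\cdot|/h}*\mathcal V,\qquad\mathcal V=\frac{i\delta}{2h^2}\,e^{-(\gamma+\mu)T}q .$$
By the choice of $\delta$, we have $\|\mathcal Iv\|_{L^2}\le C\|v\|_{(0)}$ and $\|\mathcal Jq\|_{(1)}\le C\|q\|_{L^2}$.

**Lemma 4.1.** *We have $\|(\mathcal T-\mathcal J\mathcal I)v\|_{(0)}\le Ch^{1/4}\varsigma\|v\|_{(1)}$.*

*Proof.* Put $\mathfrak m=|\delta|h^{-2}\|v\|_{(1)}$, so that $\|G\|_{L^2}\le C\mathfrak m$. We must approximate $\xi\mathcal KW$ within $O(h^{5/4}\mathfrak m)$. For any $\phi$,
$$\|\xi\mathcal K\phi\|_{L^2}\le Ch^{1/4}\|\mathcal K\phi\|_{L^4}\le Ch^{1/4}\|\phi\|_{L^2}.$$
So we may discard terms of $W$ that are $O(h\mathfrak m)$ in $L^2$, or $O(h^2\mathfrak m)$ in $H^{-1}$.

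*Step 1.* Let $w=(\sigma+u_1\cdot\nabla)^{-1}G$. As above, $\|\mathcal Kw\|_{L^2}\le Ch\mathfrak m$. The difference $W-w$ solves (4.2) with right-hand side $-\mathcal Kw\cdot\nabla\omega_0$, so it may be discarded.

*Step 2.* Let $w^0=(\sigma+u_0\cdot\nabla)^{-1}G$, and let $X_t$ be the flow of $u_0$. Then
$$\langle w-w^0,\phi\rangle=\int w\,u_\theta\cdot\nabla\zeta,\qquad\zeta=\int_0^\infty e^{-\sigma t}\phi\circ X_t\,dt .$$
On $B$ the vector $DX_te_1=u_0\circ X_t$ is bounded. Also $|DX_t|\le C(1+t)h^{-2}$, because $k$ full turns give a shear of slope $O(k/h)$ and an incomplete turn has derivative $O(1/h)$. By (4.1), $\|w-w^0\|_{H^{-1}}\le C|\delta|h^2\mathfrak m$. We may thus replace $w$ by $w^0$. We may also drop the $O(h)$ term in (4.1).

*Step 3.* Let $\rho\in C_0^\infty(\Pi)$ equal $1$ on $\{|x_1|\le\frac34,\ |x_2|\le y_0/2\}$. The kernel of $\mathcal K$ is smooth between the supports of $\xi$ and $1-\rho$, and
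$$\sigma(1-\rho)w^0=-(1-\rho)\operatorname{div}(u_0w^0).$$
Hence $\|\xi\mathcal K((1-\rho)w^0)\|_{L^2}\le Ch^{3/2}\mathfrak m$.

*Step 4.* In $\Pi$, integration along streamlines gives
$$w^0=\int_{-1}^{x_1}e^{-\sigma(x_1-x')}G(x',x_2)\,dx'+\sum_{k\ge1}e^{-k(\gamma+\mu)T}e^{-ik\Phi}\int_{-1}^1e^{-\sigma(x_1-x')}G(x',x_2)\,dx' .$$
Expanding $\sin\Phi$, we get $\rho w^0=\sum_ke^{ik\Phi}G_k$, with
$$\sum_k\big(\|G_k\|_{L^2}+h\|\partial_2G_k\|_{L^2}\big)\le C\mathfrak m .$$
For $k\ne0$,
$$e^{ik\Phi}G_k=\partial_2\Big(\frac{e^{ik\Phi}G_k}{ik\Phi'}\Big)-e^{ik\Phi}\,\partial_2\Big(\frac{G_k}{ik\Phi'}\Big),$$
and both terms may be discarded.

The remaining term is the echo $G_0=\rho e^{-\sigma x_1}\mathcal V$, with $q=\mathcal Iv$. Since $\Psi''-h^{-2}\Psi=\mathcal V$ and $\sigma^2=-h^{-2}+O(1/h)$, it differs from $\Delta(\rho e^{-\sigma x_1}\Psi)$ by $O(h\mathfrak m)$ in $L^2$. This proves the lemma. ∎

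Put $\mathcal E=\mathcal T-\mathcal J\mathcal I$. Interpolating between (4.3) and Lemma 4.1, we find that its norm in the space $\|\cdot\|_{(1/2)}$ is $O(h^{1/8}\varsigma)=o(1)$.

So $\mathcal T$ has a nonzero fixed point whenever $1$ is an eigenvalue of $\mathcal I(1-\mathcal E)^{-1}\mathcal J$. In the variable $Y=x_2/h$, direct substitution gives
$$\mathcal I(1-\mathcal E)^{-1}\mathcal J=-\frac\delta{4h}\,e^{-(\gamma+\mu)T(h)}\mathcal L+o(1)=\frac{2e^{-\mu T(h)}}{\lambda_0}\,\mathcal L+o(1).$$
This operator has a simple eigenvalue $2e^{-\mu T(h)}+o(1)$, analytic in $\mu$. By Rouché's theorem it equals $1$ near each point $\mu T(h)=\log2+2\pi ik$, $|k|\le n$. Hence the index of $\omega_1$ exceeds $n$. This proves (P) and Theorem 1.2. ∎

## Appendix A. Higher derivatives in a cell

Here $\theta$ is the solution of (3.7), before multiplication by $\beta$.

**Lemma A.1.** *Fix $n$, and let $j$ be large in terms of $n$ and $\kappa$. Then*
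$$\|\bar f\|_{C^n}+\|\mathsf k_s*\theta\|_{C^n([0,T]\times(2Q\setminus Q))}\le C|\delta|h^{-p},\tag{A.1}$$
$$\|\theta\|_{C^n([T-3,T]\times Q)}+\|V_\theta\|_{C^n([T-3,T]\times Q)}\le Ch^{-p'}e^{-\gamma T}.\tag{A.2}$$
*The exponent $p$ depends only on $n$, and $p'$ is independent of $M$.*

*Proof.* Below, $p$ denotes various exponents depending only on $n$. We have
$$\bar f=\delta\beta_0'e^{-\gamma s}\Theta-(\partial_s+U^0\cdot\nabla+\gamma)\varkappa .$$
Since $\partial_s\Theta_s=-\operatorname{div}(U^0\Theta_s)$, all derivatives of $\varphi*\Theta_s$ can be moved to $\varphi$ and $U^0$. This gives the bound on $\bar f$.

For the second term of (A.1) we use material derivatives, as in Kato [13]. Put $D=\partial_s+U\cdot\nabla$ and $\mathsf g=A^TA/\ell^2$. The matrices $\mathsf g^{\pm1}$ and their time derivatives are $O(1/h)$, and
$$\operatorname{div}V_\theta=0,\qquad\operatorname{curl}(\mathsf gV_\theta)=\theta,\qquad D\theta=\bar f-\gamma\theta .$$
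Apply $D^k$ to the first two equations, using $[D,\partial_i]=-\partial_iU\cdot\nabla$. This expresses $\operatorname{div}D^kV_\theta$ and $\operatorname{curl}(\mathsf gD^kV_\theta)$ through $D^k\theta$ and products of $\nabla D^iU$, $\nabla D^iV_\theta$, $i<k$, and derivatives of $\mathsf g$. Each product contains a factor $\nabla D^iV_\theta$.

The Calderón–Zygmund, Hölder and Sobolev inequalities give, by induction on $k\le n$,
$$\|D^k\theta\|_{L^q}+\|\nabla D^kV_\theta\|_{L^q}+\|D^kV_\theta\|_{L^\infty}\le C_q|\delta|h^{-p},\qquad1<q<\infty .$$
Now
$$\partial_s^k(\mathsf k_s*\theta)(y)=\int D^k\big[\mathsf k_s(y-y')\,\theta(y')\big]\,dy',$$
with $D$ acting in $(s,y')$. For $y\notin Q$ we have $|y-y'|\ge1$ on the support of $\theta$, so the derivatives of the kernel are $O(h^{-p})$. This proves (A.1).

For (A.2), pass during each kick to coordinates moving with $U^0$. The derivatives of this change are bounded by powers of $m$. The standard tame estimate [17] and Lemma 3.3 give, for $k=2n+4$,
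$$\frac d{ds}\|\theta\|_{H^k}\le\big(C|\delta|h^{-p}-\gamma\big)\|\theta\|_{H^k}+C|\delta|h^{-p}\,1_{s\le t_0},$$
because $\bar f=0$ for $s\ge t_0$.

For large $j$ we have $T|\delta|h^{-p}\to0$. There are $2j+2$ changes of coordinates, and $e^{\gamma t_0}\le m$. Hence $\|\theta(s)\|_{H^k}\le Ch^{-p'}e^{-\gamma s}$, with $p'$ independent of $M$. Time derivatives are estimated from (3.7). ∎
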